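\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Dimension and Depth of Summands]{The Dimension and Depth of the Summands of a Group Action on a Polynomial Ring}
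\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a finite group $G$ act linearly on a polynomial ring over a field $k$ of characteristic $p$. The occurrences of a given indecomposable $kG$-module as a summand are recorded by a graded module over the invariants, for which Symonds gave an upper bound on the dimension and a lower bound on the depth. We determine both numbers exactly. The same formula gives the depth of every ring of invariants and every module of covariants.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $k$ be a field of prime characteristic $p$, let $G$ be a finite group and let $V$ be a finite dimensional $kG$-module. Each homogeneous part of the polynomial ring $S=k[V]$ is a direct sum of indecomposable $kG$-modules, and we ask how the copies of a fixed indecomposable $M$ are distributed. Symonds \cite{Sy} collected them into a finite graded $S^G$-module $\Hom^{\oplus}_{kG}(M,S)$, the quotient of $\Hom_{kG}(M,S)$ by the maps that are not split injective. Let $P$ be a vertex of $M$, let $I \leq N_G(P)$ be the inertia subgroup of a source and let $I_p$ be a Sylow $p$-subgroup of $I$. His main theorem \cite[1.1, 6.1]{Sy} states that, when this module is not zero,
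\[
\dim \Hom^{\oplus}_{kG}(M,S) \leq \dim_k V^P, \qquad \depth \Hom^{\oplus}_{kG}(M,S) \geq \dim_k V^{I_p}.
\]

We replace both inequalities by equalities. Let $\cA$ be the set of isomorphism types of indecomposable summands of $S$. It is finite \cite{KS, Sy-Cech}, so $A=\End_{kG}(\bigoplus_{N \in \cA}N)$ is a finite dimensional algebra, with one simple module $L_N$ for each $N \in \cA$. For an indecomposable module $N$, write $d(N)$ for the dimension of the subspace of $V$ fixed by a vertex of $N$.

\begin{theorem}(cf.\ Theorems~\ref{th:dim} and \ref{th:depth})
\label{th:A}
For any $M \in \cA$, the module $\Hom^{\oplus}_{kG}(M,k[V])$ has exactly one associated prime, and
\[
\dim \Hom^{\oplus}_{kG}(M,k[V]) = \dim_k V^P,
\]
\[
\depth \Hom^{\oplus}_{kG}(M,k[V]) = \min \{ i+d(N) \mid N \in \cA, \ \Ext^i_A(L_N,L_M) \neq 0 \}.
\]
\end{theorem}

There is a similar formula for the depth at every prime ideal (Theorem~\ref{th:local}). Some information such as $\cA$ has to appear in the answer, because the depth is not a function of $M$ and the numbers $\dim_k V^H$, $H \leq G$ (Section~\ref{s:examples}). We can, however, give a bound in terms of these data that is optimal for every $M$. Let $E$ be the middle term of the almost split sequence ending in $M$, or $E=\rad M$ if $M$ is projective, and let $d(E)$ be the least value of $d$ on the indecomposable summands of $E$.

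\begin{theorem}(cf.\ Theorem~\ref{th:AR})
\label{th:B}
For any $M \in \cA$ we have
\begin{align*}
\depth \Hom^{\oplus}_{kG}(M,k[V]) &\geq \min \{ \dim_k V^P, d(E)+1 \} \\
&\geq \min \{ \dim_k V^P, \dim_k V^{I_p}+1 \}.
\end{align*}
The first inequality is an equality whenever $(M \oplus E)^*$ is a summand of $V$.
\end{theorem}

The depth formula remains true with any non-zero finite dimensional $A$-module in place of $L_M$, and one such module yields the ring of invariants $S^G$. The depth of $S^G$ was bounded from below by Ellingsrud and Skjelbred \cite{ES}, who also computed it for cyclic $p$-groups. Kemper \cite{Kemper} found it for permutation groups of order not divisible by $p^2$, and Fleischmann, Kemper and Shank \cite{FKS} gave a stronger bound together with a criterion for it to be attained. We know of no earlier formula that holds for all $G$ and $V$.

For cyclic $p$-groups we reduce Theorem~\ref{th:A} to a simple rule about the sizes of Jordan blocks (Theorem~\ref{th:cyclic}). For symmetric groups we obtain the following closed formulas.

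\begin{theorem}(cf.\ Theorem~\ref{th:sym})
\label{th:C}
Let $V$ be the sum of $m$ copies of the natural permutation module for $\Sigma_n$, let $M$ be the projective cover of the sign module and let $\sigma(n)$ be the sum of the digits of $n$ in base $p$. Then
\begin{align*}
\depth \Hom^{\oplus}_{k\Sigma_n}(M,k[V]) &= n+(m-1)\sigma(n) && (m \geq 1),\\
\depth k[V]^{\Sigma_n} &= 2n+(m-2)\sigma(n) && (m \geq 2).
\end{align*}
\end{theorem}

Section~\ref{s:notation} sets up the category of functors in which we work. Theorem~\ref{th:A} is proved in Sections~\ref{s:dim} and \ref{s:depth}; the key point is that the injective hull of $L_N$ gives rise to an $S^G$-module whose depth is exactly $d(N)$, and that this depth is already accounted for by the socle. Section~\ref{s:AR} contains Theorem~\ref{th:B}, Sections~\ref{s:cyclic} and \ref{s:sym} treat cyclic and symmetric groups, and some small examples follow in Section~\ref{s:examples}.

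\section{Notation}
\label{s:notation}

The field $k$ has characteristic $p>0$ and is otherwise arbitrary. All $kG$-modules are finite dimensional, or graded and finite dimensional in each degree. We put $S=k[V]$, $R=S^G$ and $\fm=R_{>0}$. The depth of a finite graded $R$-module $Z$ is the least $j$ with $H^j_{\fm}(Z) \neq 0$, so the zero module has depth $\infty$. If $Z$ is a module over $S^H$, for some $H \leq G$, then its depth is the same over $S^H$ as over $R$. We often use the inequality
\begin{equation}
\label{e:ass}
\depth Z \leq \dim R/\fp \quad \text{for every associated prime $\fp$ of $Z$},
\end{equation}
and its version for local rings \cite[1.2.13]{BH}.

For $H \leq G$, let $\fp_H$ be the kernel of the restriction map $R \rightarrow k[V^H]$. This is a homogeneous prime ideal that depends only on the conjugacy class of $H$. Since $k[V^H]$ is finite over the image of $R$, we have $\dim R/\fp_H=\dim_k V^H$. If $N$ is an indecomposable $kG$-module with vertex $P$, we write $\fp_N=\fp_P$ and $d(N)=\dim_k V^P$. For an arbitrary $kG$-module $Y$, let $d(Y)$ be the least value of $d$ on its indecomposable summands, with $d(0)=\infty$.

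Let $\cB$ be a finite set of pairwise non-isomorphic indecomposable $kG$-modules and let $\add \cB$ be the category of their finite direct sums. By a \emph{functor on $\cB$} we mean a covariant $k$-linear functor from $\add \cB$ to finite dimensional vector spaces. Evaluation at $X=\bigoplus_{N \in \cB}N$ is an equivalence between these functors and the finite dimensional left $\End_{kG}(X)$-modules, and we write $\Ext_{\cB}$ for their extension groups. For any $kG$-module $Y$ and any indecomposable $N$, define
\[
D_Y=\Hom_{kG}(-,Y)^*, \qquad L_N=\Hom^{\oplus}_{kG}(N,-).
\]
We need the following standard facts from Auslander's theory of functors \cite{Aus, ARS}.

\begin{enumerate}
\item[(F1)] The simple functors on $\cB$ are the $L_N$ for $N \in \cB$, and $L_N$ vanishes on the other members of $\cB$. So $L_N$ is a composition factor of $F$ if and only if $F(N) \neq 0$.
\item[(F2)] For $Y \in \add \cB$, Yoneda's Lemma gives $\Hom(F,D_Y) \cong F(Y)^*$. For $N \in \cB$, the functor $D_N$ is the injective hull of $L_N$. It is a summand of the $i$th term of the minimal injective resolution of $F$ if and only if $\Ext^i_{\cB}(L_N,F) \neq 0$.
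\item[(F3)] For $M,N \in \cB$, we have $\Ext^1_{\cB}(L_N,L_M) \neq 0$ if and only if some non-isomorphism $N \rightarrow M$ is not a sum of composites $N \rightarrow N' \rightarrow M$ of two non-isomorphisms with $N' \in \cB$.
\end{enumerate}

The set that matters most is the set $\cA$ of isomorphism types of indecomposable summands of $S$. That $\cA$ is finite was proved by Karagueuzian and Symonds \cite{KS} for finite fields and by Symonds \cite{Sy-Cech} in general. We have $\Ext_{\cA}=\Ext_A$ in the notation of the introduction.

For a functor $F$ on $\cA$, put $F(S)=\bigoplus_i F(S_i)$. Multiplication by a homogeneous element of $R$ is a map of $kG$-modules, so $F(S)$ is a graded $R$-module. The assignment $F \mapsto F(S)$ is exact, and $F(S) \neq 0$ if $F \neq 0$. The module $D_Y(S) \cong Y^* \otimes_{kG} S$ is a quotient of $Y^* \otimes_k S$, hence finite over $R$. By (F2), every $F(S)$ is therefore finite over $R$. The object of Theorem~\ref{th:A} is $L_M(S)$.

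\section{Dimension}
\label{s:dim}

For $p$-groups the first lemma is contained in \cite[5.1]{Sy}, where it is deduced from \cite{Sy-Cech}. We give a direct proof, using the comodule argument of Duflot \cite{Duflot} and of Broto and Henn \cite{BrHe} from group cohomology.

\begin{lemma}
\label{l:free}
Let $H \leq G$ and let $\Phi$ be a $k$-linear functor from finite dimensional $kH$-modules to finite dimensional vector spaces. Let $y_1, \ldots, y_m \in R$ be homogeneous elements that restrict to a system of parameters $\bar y_1, \ldots, \bar y_m$ for $k[V^H]$. Then $\Phi(S)$ is free over $k[y_1, \ldots, y_m]$.
\end{lemma}

\begin{proof}
Put $C=k[V^H]$. Addition $V^H \times V \rightarrow V$ and the inclusion of $\{0\} \times V$ induce $H$-equivariant maps of graded algebras
\[
S \xrightarrow{\mu} C \otimes_k S \xrightarrow{\pi} S
\]
with $\pi\mu=\Id$. If $R$ acts on $C \otimes_k S$ through $\mu$, then both are maps of $RH$-modules. Since $H$ acts trivially on $C$, it follows that $\Phi(S)$ is a graded $R$-summand of $\Phi(C \otimes_k S) \cong C \otimes_k \Phi(S)$.

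We have $\mu(y_l) \in \bar y_l \otimes 1 + C \otimes_k S^H_{>0}$. Hence the subspaces $C \otimes_k \Phi(S_{\geq j})$ are stable under $y_l$, and $y_l$ acts on the quotient $C \otimes_k \Phi(S_j)$ as $\bar y_l \otimes 1$. Now $C$ is free over $k[\bar y_1, \ldots, \bar y_m]$, so each of these quotients is free over $k[y_1, \ldots, y_m]$. The filtration is finite in each degree, so lifts of homogeneous bases of the quotients form a basis of $C \otimes_k \Phi(S)$. Thus $\Phi(S)$ is a graded projective module that is bounded below, and such a module is free.
\end{proof}

\begin{corollary}
\label{c:D}
For any $kG$-module $Y$ we have $\depth D_Y(S) \geq d(Y)$.
\end{corollary}

\begin{proof}
We may assume that $Y$ is indecomposable, with vertex $P$. Then $Y$ is a summand of $Y \! \downarrow_P \uparrow^G$, so $D_Y$ is a summand of the functor $\Hom_{kP}(-,Y)^*$. Apply Lemma~\ref{l:free} to the latter. Suitable elements $y_1, \ldots, y_m$, with $m=\dim_k V^P$, exist because $k[V^P]$ is finite over the image of $R$.
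\end{proof}

The next lemma is the upper bound on the dimension from \cite{Sy}, and it rests on Fleischmann's description of relative transfer ideals \cite{Fl}. We include the argument for completeness.

\begin{lemma}
\label{l:supp}
If $M$ is indecomposable, then some power of $\fp_M$ annihilates $L_M(S)$.
\end{lemma}

\begin{proof}
Let $P$ be a vertex of $M$ and let $T=\sum_{H<P}\tr_H^P(S^H)$, a homogeneous ideal of $S^P$. We first show that $R \cap T$ annihilates $L_M(S)$. Let $r=\sum_{H<P} \tr_H^P(s_H)$ be a homogeneous element of $R \cap T$ and let $f \in \Hom_{kG}(M,S_i)$. Suppose that $rf$ has a left inverse $u$. Then $\Id_M=\sum_{H<P} \tr_H^P(u \circ s_Hf)$. We also have $\Id_M=\tr_P^G(\theta)$ for some $\theta \in \End_{kP}(M)$, so
\[
\Id_M=\sum_{H<P}\tr_H^G(u \circ s_Hf \circ \theta).
\]
As $\End_{kG}(M)$ is local, one of the terms is invertible. Then $M$ is projective relative to a proper subgroup of $P$, which is impossible.

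It remains to see that each $r \in \fp_P$ has a power in $T$. Let $\bar k$ be an algebraic closure of $k$, and let $v \in \bar k \otimes V$ be a point whose stabiliser $H$ in $P$ is a proper subgroup. Choose $s \in \bar k \otimes S$ with $s(v)=1$ and $s(gv)=0$ for $g \in P \smallsetminus H$. Then $s'=\prod_{h \in H}hs$ is $H$-invariant and takes the same values at these points, so $\tr_H^P(s')(v)=1$. Invariants commute with field extension, so some element of $T$ does not vanish at $v$. Thus the zero set of $T$ lies in $\bar k \otimes V^P$, and $r \in \sqrt{TS}$ by the Nullstellensatz. Finally $\sqrt{TS} \cap S^P=\sqrt{T}$, because $S$ is integral over $S^P$.
\end{proof}

\begin{theorem}
\label{th:dim}
Let $M \in \cA$. Then $\fp_M$ is the only associated prime of $L_M(S)$, and
\[
\dim L_M(S)=d(M)=\depth D_M(S).
\]
\end{theorem}

\begin{proof}
The module $L_M(S)$ is non-zero, so it has an associated prime $\fp$. By Lemma~\ref{l:supp}, $\fp \supseteq \fp_M$. Since $L_M$ embeds in $D_M$, the prime $\fp$ is also associated to $D_M(S)$. Corollary~\ref{c:D} and \eqref{e:ass} give
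\[
d(M) \leq \depth D_M(S) \leq \dim R/\fp \leq \dim R/\fp_M=d(M).
\]
So equality holds throughout, and $\fp=\fp_M$.
\end{proof}

In particular, if $M$ occurs in $k[V]$ at all, then its multiplicity in $S_0 \oplus \cdots \oplus S_j$ is asymptotic to $cj^{\dim_k V^P}$ for some constant $c>0$.

\begin{remark}
The last sentence of \cite[5.1]{Sy} asserts a lower bound $\min \{ \dim F(S), \dim_k V^P+1 \}$ on the depth of $F(S)$ for general functors $F$ on the modules for a $p$-group $P$. This does not hold for all $F$, and we do not use it. If $P$ has order $2$ and interchanges the variables of $S=k[x,y]$, then $D_k(S) \cong R/(x+y) \oplus R$ has dimension $2$ and depth $1=\dim_k V^P$.
\end{remark}

\section{Depth}
\label{s:depth}

\begin{theorem}
\label{th:depth}
For any non-zero functor $F$ on $\cA$ we have
\begin{align*}
\dim F(S) &= \max \{ d(N) \mid N \in \cA, \ F(N) \neq 0 \},\\
\depth F(S) &= \min \{ i+d(N) \mid N \in \cA, \ \Ext^i_{\cA}(L_N,F) \neq 0 \}.
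\end{align*}
\end{theorem}

The case $F=L_M$ completes Theorem~\ref{th:A}. The case $F=\Hom_{kG}(Y,-)$ gives the depth of a module of covariants, and $Y=k$ gives the depth of $S^G$.

The proof uses a form of the familiar depth lemma.

\begin{lemma}
\label{l:chase}
Let $0 \rightarrow Z^i \rightarrow X^i \rightarrow Z^{i+1} \rightarrow 0$, for $i \geq 0$, be exact sequences of finite graded $R$-modules, or of finite modules over a Noetherian local ring. Let $\delta$ be an integer such that $\depth X^i \geq \delta-i$ for all $i$. Then $\depth Z^0 \geq \delta$. Equality holds if $\depth Z^i \leq \delta-i$ for some $i$.
\end{lemma}

\begin{proof}
Write $H^j$ for local cohomology at the maximal ideal. We have $H^j(X^i)=0$ for $i+j<\delta$. Hence the connecting map $H^{j-1}(Z^{i+1}) \rightarrow H^j(Z^i)$ is injective for $i+j \leq \delta$ and bijective for $i+j<\delta$. For $j<\delta$ this gives
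\[
H^j(Z^0) \cong H^{j-1}(Z^1) \cong \cdots \cong H^{-1}(Z^{j+1})=0.
\]
If $H^j(Z^i) \neq 0$ with $i+j \leq \delta$, then the injections
\[
H^j(Z^i) \hookrightarrow H^{j+1}(Z^{i-1}) \hookrightarrow \cdots \hookrightarrow H^{i+j}(Z^0)
\]
show that $\depth Z^0 \leq \delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:depth}]
A composition series of $F$ yields a finite filtration of $F(S)$ whose quotients are the $L_N(S)$ with $F(N) \neq 0$. So the formula for the dimension follows from Theorem~\ref{th:dim}.

Let $\delta$ be the minimum in the second formula; the set is not empty, because $F$ has a simple subfunctor. Break the minimal injective resolution of $F$ into short exact sequences
\[
0 \rightarrow F^i \rightarrow D_{Y_i} \rightarrow F^{i+1} \rightarrow 0, \qquad F^0=F, \quad Y_i \in \add \cA,
\]
and evaluate them on $S$. By (F2), $N$ is a summand of $Y_i$ if and only if $\Ext^i_{\cA}(L_N,F) \neq 0$. Thus $\delta=\min_i \{ i+d(Y_i) \}$, and $\depth D_{Y_i}(S) \geq \delta-i$ for all $i$, by Corollary~\ref{c:D}.

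Now choose $i$ and an indecomposable summand $N$ of $Y_i$ with $i+d(N)=\delta$. Since $D_{Y_i}$ is the injective hull of $F^i$, the two functors have the same socle, so $L_N$ embeds in $F^i$. By Theorem~\ref{th:dim}, $\fp_N$ is an associated prime of $F^i(S)$, and \eqref{e:ass} gives $\depth F^i(S) \leq d(N)=\delta-i$. Lemma~\ref{l:chase} now shows that $\depth F(S)=\delta$.
\end{proof}

\begin{corollary}
\label{c:CM}
For $M \in \cA$, the module $\Hom^{\oplus}_{kG}(M,k[V])$ is Cohen-Macaulay if and only if $\Ext^i_{\cA}(L_N,L_M)=0$ for all $N \in \cA$ and all $i<d(M)-d(N)$. \qed
\end{corollary}

The same method determines the depth at every point, and hence also the associated primes and the Cohen-Macaulay locus of $F(S)$. For a prime ideal $\fq$ of $R$, put $\cA_{\fq}=\{ N \in \cA \mid \fp_N \subseteq \fq \}$. Any functor on $\cA$ can be restricted to $\cA_{\fq}$.

\begin{theorem}
\label{th:local}
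Let $F$ be a functor on $\cA$ and let $\fq$ be a prime ideal of $R$. Then $F(S)_{\fq}=0$ if and only if $F$ vanishes on $\cA_{\fq}$. Otherwise
\[
\depth F(S)_{\fq}+\dim R/\fq = \min \{ i+d(N) \mid N \in \cA_{\fq}, \ \Ext^i_{\cA_{\fq}}(L_N,F) \neq 0 \}.
\]
\end{theorem}

\begin{proof}
The first statement follows from (F1) and Theorem~\ref{th:dim}. For the second, let $\delta$ be the minimum and put $e=\dim R/\fq$.

We construct functors $F^i$ on $\cA$, starting with $F^0=F$. Given $F^i$, take an injective hull $F^i \rightarrow D_{Y_i}$ of its restriction to $\cA_{\fq}$, where $Y_i \in \add \cA_{\fq}$. By (F2), this map corresponds to an element of $F^i(Y_i)^*$, so it extends to a map $\phi_i$ of functors on $\cA$. Let $F^{i+1}$ be the cokernel of $\phi_i$. On $\cA_{\fq}$ the $D_{Y_i}$ form a minimal injective resolution of $F$, so $\delta=\min_i \{ i+d(Y_i) \}$. The kernel of $\phi_i$ vanishes on $\cA_{\fq}$, so by the first statement we have exact sequences
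\[
0 \rightarrow F^i(S)_{\fq} \rightarrow D_{Y_i}(S)_{\fq} \rightarrow F^{i+1}(S)_{\fq} \rightarrow 0.
\]

Any finite graded $R$-module $Z$ satisfies $\depth Z_{\fq} \geq \depth Z-e$. This follows from the Auslander-Buchsbaum formula over a graded Noether normalization of $R$, since projective dimension cannot increase on localising. Hence $\depth D_{Y_i}(S)_{\fq} \geq \delta-e-i$, by Corollary~\ref{c:D}.

Choose $i$ and an indecomposable summand $N$ of $Y_i$ with $i+d(N)=\delta$. The image of $\phi_i$ is essential in $D_{Y_i}$ on $\cA_{\fq}$, so it meets the simple subfunctor $L_N$ non-trivially, and therefore contains it. Thus $L_N(S)_{\fq}$ embeds in $F^i(S)_{\fq}$, which consequently has depth at most $\dim (R/\fp_N)_{\fq}=d(N)-e=\delta-e-i$. Apply Lemma~\ref{l:chase} over $R_{\fq}$, with $\delta-e$ in place of $\delta$.
\end{proof}

\section{Almost Split Sequences}
\label{s:AR}

Let $M$ be an indecomposable $kG$-module with vertex $P$ and inertia subgroup $I$. If $M$ is not projective, let $0 \rightarrow M' \rightarrow E \rightarrow M \rightarrow 0$ be the almost split sequence ending in $M$. Here $M'=\Omega^2M$, which also has vertex $P$. If $M$ is projective, put $E=\rad M$ and $M'=0$. In both cases, the maps $X \rightarrow M$ that factor through $E$ are exactly those that are not split surjective, and the indecomposable summands of $E$ are exactly the indecomposable modules that admit an irreducible map to $M$ (see \cite[Ch.~V]{ARS}, \cite[4.12]{Benson}).

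\begin{theorem}
\label{th:AR}
Suppose that $M \in \cA$.
\begin{enumerate}
\item $\depth L_M(S) \geq \min \{ d(M), d(E)+1 \}$.
\item $\depth L_M(S) \leq d(N)+1$ for every summand $N$ of $E$ that lies in $\cA$.
\item Equality holds in (1) if some $N$ as in (2) has $d(N)=d(E)$. In particular, it holds if $(M \oplus E)^*$ is a summand of $V$.
\item $E$ is projective relative to $I$, so $d(E) \geq \dim_k V^{I_p}$.
\end{enumerate}
\end{theorem}

Part (4) goes back to Green's work on the vertices of simple functors \cite{Green}. We will deduce it from the following result \cite[6.3]{Sy}: there is an indecomposable $kI$-module $Y$ such that $\Hom^{\oplus}_{kG}(M,-) \cong \Hom^{\oplus}_{kI}(Y,- \! \downarrow_I)$ as functors on $kG$-modules.

\begin{proof}
Apply $\Hom_{kG}(X,-)$ to $0 \rightarrow M' \rightarrow E \rightarrow M$ and take the dual. The kernel of $D_M \rightarrow D_E$ vanishes on the indecomposables other than $M$, and its value on $M$ is the dual of $\End_{kG}(M)/\rad \End_{kG}(M)$. So it is the simple functor $L_M$, and we obtain a sequence
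\begin{equation}
\label{e:AR}
0 \rightarrow L_M \rightarrow D_M \rightarrow D_E \rightarrow D_{M'} \rightarrow 0
\end{equation}
that is exact on all finite dimensional modules. Evaluate it on $S$. Since $d(M') \geq d(M)$, part (1) follows from Corollary~\ref{c:D} and Lemma~\ref{l:chase}.

If $N$ is an indecomposable summand of $E$, then there is an irreducible map $N \rightarrow M$. By (F3),
\begin{equation}
\label{e:ext1}
\Ext^1_{\cB}(L_N,L_M) \neq 0 \quad \text{for every $\cB$ that contains $M$ and $N$}.
\end{equation}
Taking $\cB=\cA$ and using Theorem~\ref{th:depth} gives (2). Part (3) follows, because the depth is at most $\dim L_M(S)=d(M)$ and $S_1=V^*$.

For (4), let $E_Y$ be the $kI$-module that plays the role of $E$ for $Y$. Compose the sequence \eqref{e:AR} for $Y$ with restriction to $I$ and use Frobenius reciprocity. The result begins
\[
0 \rightarrow L_M \rightarrow D_{Y \uparrow^G} \rightarrow D_{E_Y \uparrow^G}.
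\]
Let $\cB$ consist of the indecomposable summands of $M$, $E$, $Y \! \uparrow^G$ and $E_Y \! \uparrow^G$. On $\cB$ this is the start of an injective resolution of $L_M$. If $N$ is an indecomposable summand of $E$, then \eqref{e:ext1} forces $\Hom(L_N,D_{E_Y \uparrow^G}) \neq 0$. By (F2), $N$ is a summand of $E_Y \! \uparrow^G$.
\end{proof}

It is shown in \cite[6.2]{Sy} that $\Hom^{\oplus}_{kG}(M,k[V])$ is Cohen-Macaulay when $I_p=P$. We can now find all the modules $M$ for which this conclusion holds for every $V$.

\begin{corollary}
\label{c:always}
The module $\Hom^{\oplus}_{kG}(M,k[V])$ is zero or Cohen-Macaulay for every $V$ if and only if $E$ is projective relative to $P$.
\end{corollary}

\begin{proof}
If $E$ is projective relative to $P$, then $d(E) \geq d(M)$ and we use Theorem~\ref{th:AR}(1).

Otherwise, let $N$ be an indecomposable summand of $E$ that is not projective relative to $P$, and let $Q$ be a vertex of $N$. We recall the usual argument that $P$ and $Q$ are comparable (cf.\ \cite{Erdmann}). An irreducible map $N \rightarrow M$ factors through the natural map $M \! \downarrow_Q \uparrow^G \rightarrow M$, since the latter splits over $Q$. The module $M \! \downarrow_Q \uparrow^G \cong M \otimes_k k[G/Q]$ is projective relative to $P$, so $N$ is not a summand of it. By irreducibility, the natural map splits. After conjugating we may therefore assume that $P<Q$.

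Take $V=(M \oplus N)^* \oplus k[G/P] \oplus k[G/P]$. The coset $P$ is fixed by $P$ but not by $Q$, so $d(N) \leq d(M)-2$. Both $M$ and $N$ lie in $\cA$, and Theorem~\ref{th:AR}(2) gives $\depth L_M(S)<d(M)$.
\end{proof}

\section{Cyclic Groups}
\label{s:cyclic}

Let $G$ be a cyclic $p$-group and let $M_j$ be the indecomposable $kG$-module of dimension $j$, for $1 \leq j \leq |G|$. It is uniserial, and its vertex is the subgroup whose index is the $p$-part of $j$. Put $J=\{ j \mid M_j \in \cA \}$. The \emph{neighbours} of $j \in J$ are the next smaller and the next larger elements of $J$, when these exist.

\begin{theorem}
\label{th:cyclic}
Let $j \in J$ and let $P$ be the vertex of $M_j$. Let $q$ be the largest power of $p$ that divides $j$ and its neighbours, and let $H$ be the subgroup of index $q$. Then
\[
\depth \Hom^{\oplus}_{kG}(M_j,k[V])=\min \{ \dim_k V^P, \dim_k V^H+1 \}.
\]
\end{theorem}

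For $|G|=p$ and $j=p$ the module in question is the image of the transfer, and its depth was found by Kohls and Sezer \cite{KoSe}.

\begin{proof}
Let $Y$ be the indecomposable $kH$-module of dimension $j/q$, which also has vertex $P$. Consider the functor $F=\Hom^{\oplus}_{kH}(Y,- \! \downarrow_H)$ on $\cA$. The indecomposable summands of $M_l \! \downarrow_H$ have dimension $\lfloor l/q \rfloor$ or $\lceil l/q \rceil$, and any $l \in J$ other than $j$ satisfies $|l-j| \geq q$. So $F$ is non-zero on $M_j$ and vanishes on the other members of $\cA$. Hence $F(S)$ has a finite filtration in which every quotient is $L_{M_j}(S)$. The long exact sequence in local cohomology shows that these two modules have the same depth. Theorem~\ref{th:AR}(1), applied to $H$ and $Y$, now gives
\[
\depth L_{M_j}(S)=\depth F(S) \geq \min \{ \dim_k V^P, \dim_k V^H+1 \}.
\]

The depth is at most $\dim_k V^P$, so we are done if $H=P$. Otherwise some neighbour $l$ of $j$ has $p$-part $q$, so $d(M_l)=\dim_k V^H$. By Theorem~\ref{th:depth}, it suffices to show that $\Ext^1_{\cA}(L_{M_l},L_{M_j}) \neq 0$, and we use (F3).

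Suppose that $l>j$ and that a surjection $M_l \rightarrow M_j$ is a sum of composites $M_l \rightarrow M_t \rightarrow M_j$ of non-isomorphisms, with $t \in J$. The modules are uniserial, so one of the composites is surjective, and then so are both of its factors. This gives $l>t>j$, contrary to the choice of $l$. If $l<j$, the same argument applies to an injection $M_l \rightarrow M_j$.
\end{proof}

\section{Symmetric Groups}
\label{s:sym}

Let $G=\Sigma_n$ and let $V(m)$ be the sum of $m \geq 1$ copies of the natural permutation module. Write $\sigma$ for the sum of the digits of $n$ in base $p$; this is the least number of powers of $p$ that add up to $n$. Let $M$ be the projective cover of the sign module. We consider the two functors
\[
F_1=L_M, \qquad F_2=(-)^G.
\]

\begin{theorem}
\label{th:sym}
For $c=1,2$ and $m \geq c$ we have
\[
\depth F_c(k[V(m)])=cn+(m-c)\sigma.
\]
\end{theorem}

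When $n<2p$ the case $c=2$ falls within the scope of \cite{Kemper}. The case $c=m=2$ says that $k[V(2)]^{\Sigma_n}$ is Cohen-Macaulay over every field. This is due to Reiner \cite{Reiner} (see also \cite[1.2]{BM} and the discussion preceding it), and we use it in the proof.

We also use three facts about the category $\mathcal P_n$ of strict polynomial functors that are homogeneous of degree $n$. Here $\Lambda^n$, $\Gamma^n$ and $\Sym^n$ are the exterior, divided and symmetric powers, and $\Id^{(r)}$ is the $r$th Frobenius twist.

\begin{enumerate}
\item[(P1)] Evaluation at $k^n$ is an equivalence from $\mathcal P_n$ to the category of finite dimensional modules for the Schur algebra $\End_{k\Sigma_n}((k^n)^{\otimes n})$ \cite[3.2]{FS}.
\item[(P2)] If $\Theta \in \mathcal P_a$, $\Theta' \in \mathcal P_b$ and $X$ is $\Lambda$ or $\Gamma$, then
\[
\Ext^*(\Theta \otimes \Theta',X^{a+b}) \cong \Ext^*(\Theta,X^a) \otimes \Ext^*(\Theta',X^b).
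\]
This is the exponential property \cite[1.7]{FFSS}.
\item[(P3)] For $q=p^r$, the spaces $\Ext^*(\Id^{(r)},\Lambda^q)$ and $\Ext^*(\Id^{(r)},\Gamma^q)$ are one dimensional, in degrees $q-1$ and $2(q-1)$ respectively \cite[\S4]{FS}, \cite{FFSS}.
\end{enumerate}

To recall the reason for (P3): the functor $\Sym^q$ is injective with $\Hom(\Id^{(r)},\Sym^q)=k$, and $\Ext^*(\Id^{(r)},-)$ vanishes on the tensor product of two homogeneous functors of positive degree. So each of the exact Koszul complexes $\Lambda^q \rightarrow \cdots \rightarrow \Sym^q$ and $\Gamma^q \rightarrow \cdots \rightarrow \Lambda^q$ shifts the degree by $q-1$.

\begin{proof}[Proof of Theorem~\ref{th:sym}]
The group $G$ permutes the monomials of $k[V(m)]$, and their stabilisers are precisely the Young subgroups. So $\cA$ is the set of indecomposable summands of $(k^n)^{\otimes n}$, whatever the value of $m$. For $N \in \cA$, let $s(N)$ be the number of orbits of a vertex of $N$ on $\{1, \ldots, n\}$. Then $d(N)=m\,s(N)$, and $s(N) \geq \sigma$ because the length of each orbit is a power of $p$. By Theorem~\ref{th:depth},
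\begin{equation}
\label{e:sym}
\depth F_c(k[V(m)])=\min \{ i+m\,s(N) \mid \Ext^i_{\cA}(L_N,F_c) \neq 0 \},
\end{equation}
where the set of pairs $(i,N)$ does not depend on $m$.

Let $a=\sum_{g \in G} \sgn(g)g$. We claim that $F_1$ is isomorphic to the functor $X \mapsto aX$. The line $ka=a\,kG$ is the socle of a summand of $kG$ isomorphic to $M$. If $ax \neq 0$ for some $x \in X$, then the map $kG \rightarrow X$ that sends $1$ to $x$ is injective on this summand, which then splits off from $X$. So the functor $X \mapsto aX$ vanishes on all the indecomposables except $M$, where its value is one dimensional. This proves the claim.

In particular, $F_1(k[V(1)])$ is the span of the alternants, which is the free module over the symmetric polynomials generated by the Vandermonde determinant. Together with Reiner's theorem, this shows that $F_c(k[V(c)])$ has depth $cn$ for $c=1,2$. Hence every pair $(i,N)$ in \eqref{e:sym} satisfies $i+c\,s(N) \geq cn$. For $m \geq c$ we deduce that
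\[
i+m\,s(N) \geq cn+(m-c)s(N) \geq cn+(m-c)\sigma.
\]

For the opposite inequality, note that, by (P1), sending $F$ to the functor $U \mapsto F(U^{\otimes n})$ identifies the functors on $\cA$ with $\mathcal P_n$. It takes $F_1$ to $\Lambda^n$ and $F_2$ to $\Gamma^n$. Write $n=p^{r_1}+\cdots+p^{r_\sigma}$ and put
\[
\Theta=\Id^{(r_1)} \otimes \cdots \otimes \Id^{(r_\sigma)}.
\]
By (P2) and (P3), $\Ext^{c(n-\sigma)}_{\cA}(\Theta,F_c) \neq 0$. So $\Ext^{c(n-\sigma)}_{\cA}(L_N,F_c) \neq 0$ for some composition factor $L_N$ of $\Theta$. The value of $\Theta$ on $k[V(1)]=k[x]^{\otimes n}$ is $\bigotimes_j k[x]^{(r_j)}$. This has Hilbert series $\prod_j (1-t^{p^{r_j}})^{-1}$, and hence dimension $\sigma$. The first formula of Theorem~\ref{th:depth}, with $m=1$, gives $s(N) \leq \sigma$. So the minimum in \eqref{e:sym} is at most $c(n-\sigma)+m\sigma=cn+(m-c)\sigma$.
\end{proof}

\section{Examples}
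\label{s:examples}

Let $p=3$, let $G$ be cyclic of order $3$ and let $V$ be the sum of three copies of $M_2$. The depth of the free part $\Hom^{\oplus}_{kG}(M_3,k[V])$ is shown in \cite[\S9]{Sy} to be $4$ or $5$. Theorem~\ref{th:cyclic} gives $\min \{ 6,3+1 \}=4$, in agreement with \cite{KoSe}.

Next let $p=2$, let $G$ be cyclic of order $4$ and let $C$ be its subgroup of order $2$. Consider
\[
V=M_3 \oplus M_3, \qquad V'=M_2 \oplus M_4.
\]
In both of them the fixed subspaces of $1$, $C$ and $G$ have dimensions $6$, $4$ and $2$. Both actions are faithful, so the transfer is non-zero and the free module $M_4$ occurs in both polynomial rings. For $V$ the neighbour of $4$ is $3$, which occurs in degree $1$. Since $V'$ is a permutation module, so is $k[V']$; here $J=\{1,2,4\}$ and the neighbour of $4$ is $2$. Theorem~\ref{th:cyclic} gives
\[
\depth \Hom^{\oplus}_{kG}(M_4,k[V])=3, \qquad \depth \Hom^{\oplus}_{kG}(M_4,k[V'])=5.
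\]
Thus no formula for the depth can involve only $M$ and the dimensions of the fixed subspaces.

Finally, let $G=\Sigma_n$ with $n=p^r \geq 3$, let $V=V(m)$ with $m \geq 2$ and let $M$ be the projective cover of the sign module. Here $P=1$ and $I=G$, so the bound from \cite[1.1]{Sy} is $m$. By Theorem~\ref{th:sym}, the dimension and depth are
\[
\dim \Hom^{\oplus}_{kG}(M,k[V])=mn, \qquad \depth \Hom^{\oplus}_{kG}(M,k[V])=m+n-1.
\]
For $m \geq n$, any $N$ with $s(N) \geq 2$ has $d(N)>m+n-1$. So the minimum in Theorem~\ref{th:A} is attained only with $s(N)=1$ and $i=n-1$, and $\Ext$ groups of arbitrarily high degree are needed in the formula.

\end{document}
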